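\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sn}{\mathbb{S}^{d-1}}
\newcommand{\idp}{\Lambda_{\delta,p}}
\newcommand{\ijp}{\Lambda_{\delta_{j},p}}
\newcommand{\ip}{\Lambda_{0,p}}
\newcommand{\ud}{u_{\delta}}
\newcommand{\dzp}{\delta\to 0^{+}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the sharp Gamma-limit for a non-local approximation of Sobolev norms and total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
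The non-local and non-convex functionals of Bourgain, Brezis and Nguyen Gamma-converge to a multiple of the Sobolev norm or of the total variation. Antonucci, Gobbino, Migliorini and Picenni computed this multiple by means of a combinatorial rearrangement inequality.

We give a short, self-contained proof of their theorem for every dimension and every exponent $p\geq 1$, including the existence of smooth recovery families with compact support.

The lower bound is obtained by integrating one pointwise convexity inequality. The upper bound is obtained by averaging over the translations of a smooth staircase.

\bigskip
\noindent\textbf{Mathematics Subject Classification 2020:} 49J45, 26B30, 46E35.

\medskip
\noindent\textbf{Key words:} Gamma-convergence, non-local functional, Sobolev spaces, total variation, optimal constant, recovery family.
\end{abstract}

\section{Introduction}

Fix an exponent $p\geq 1$ and an open set $\Omega\subseteq\re^{d}$. Given a threshold $\delta>0$ and a measurable function $u:\Omega\to\re$, define
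\begin{equation}\label{defn:idp}
\idp(u,\Omega):=\iint_{\{(x,y)\in\Omega^{2}\,:\,|u(y)-u(x)|>\delta\}}\frac{\delta^{p}}{|y-x|^{d+p}}\,dx\,dy.
\end{equation}
As $\dzp$, these functionals are to be compared with
\[
\ip(u,\Omega):=\begin{cases}
\int_{\Omega}|\nabla u(x)|^{p}\,dx & \text{if $p>1$ and $u\in W^{1,p}(\Omega)$,}\\[0.5ex]
|Du|(\Omega) & \text{if $p=1$ and $u\in BV(\Omega)$,}\\[0.5ex]
+\infty & \text{otherwise.}
\end{cases}
\]
Two constants enter the comparison. The first one is characterized by
\begin{equation}\label{defn:G}
\int_{\sn}|\langle\xi,\sigma\rangle|^{p}\,d\sigma=G_{d,p}\,|\xi|^{p}
\qquad\forall\xi\in\re^{d},
\end{equation}
where $d\sigma$ is the surface measure (the counting measure if $d=1$). The second one is
\[
C_{p}:=\int_{1}^{2}\frac{dt}{t^{p}}=\begin{cases}
\dfrac{1}{p-1}\left(1-\dfrac{1}{2^{p-1}}\right) & \text{if $p>1$,}\\[2ex]
\log 2 & \text{if $p=1$.}
\end{cases}
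\]

The earlier work relevant to us falls into four groups.
\begin{itemize}
\item \emph{Pointwise limit.} For smooth $u$ with compact support, $\idp(u,\re^{d})$ tends to $\frac{1}{p}G_{d,p}\,\ip(u,\re^{d})$. See Nguyen~\cite{Ng06}, and Brezis and Nguyen~\cite{BN18} for more general integrands when $p=1$.

\item \emph{Existence of the Gamma-limit.} Building on his work with Bourgain~\cite{BoNg}, Nguyen~\cite{Ng07,Ng11} showed that the Gamma-limit is the pointwise limit times an implicitly defined factor in $(0,1)$. He conjectured that this factor is $C_{p}$ when $d=1$.

\item \emph{Value of the Gamma-limit.} Antonucci, Gobbino, Migliorini and Picenni~\cite{AGMP} proved that the factor is $C_{p}$ in every dimension, and that recovery families can be taken smooth.

\item \emph{Later developments.} Dyadic arguments give Gamma-liminf estimates for a larger class of functionals~\cite{GP,Pic,DYYZ}. In particular, \cite{DYYZ} contains an elementary lower bound for (\ref{defn:idp}), though not with the sharp constant. The Gamma-limits for the larger class are identified in~\cite{LYYYZ}, with constants given by cell problems.
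\end{itemize}

As far as we know, \cite{AGMP} contains the only proof so far of the sharp result, which reads as follows.

\begin{thm}[Gamma-convergence, {\cite[Theorem~1.1]{AGMP}}]\label{thm:main}
Let $d\geq 1$ be an integer and let $p\geq 1$.

Then $\idp(\cdot,\re^{d})$ Gamma-converges in $L^{p}(\re^{d})$ to $\frac{1}{p}G_{d,p}C_{p}\,\ip(\cdot,\re^{d})$ as $\dzp$. More precisely, every $u\in L^{p}(\re^{d})$ has the following two properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Liminf inequality)} Whenever $\ud\to u$ in $L^{p}(\re^{d})$,
\begin{equation}\label{th:liminf}
\liminf_{\dzp}\idp(\ud,\re^{d})\geq\frac{1}{p}G_{d,p}C_{p}\,\ip(u,\re^{d}).
\end{equation}

\item \emph{(Limsup inequality)} There is a family $\{\ud\}_{\delta>0}\subseteq C^{\infty}_{c}(\re^{d})$ such that $\ud\to u$ in $L^{p}(\re^{d})$ and
\begin{equation}\label{th:limsup}
\limsup_{\dzp}\idp(\ud,\re^{d})\leq\frac{1}{p}G_{d,p}C_{p}\,\ip(u,\re^{d}).
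\end{equation}
\end{enumerate}
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}.

In~\cite{AGMP}, the lower bound rests on the fact that, in dimension one, monotone rearrangement does not increase the energy. This is proved by two inductions in a discrete model, followed by approximation. It can also be quoted from the combinatorial work of Taylor~\cite{Tay} and of Garsia and Rodemich~\cite{GR}. We replace all of this by a direct computation. We cut the range of $u$ into layers of height $\delta$, and estimate the interactions of a point $x$ in terms of how much of each layer lies to the left of $x$. After one application of the inequality
\begin{equation}\label{ineq:convex}
f(a+b+c)\geq f(a+b)+f(b+c)-f(b)
\qquad\text{($f$ convex, $a,b,c\geq 0$),}
\end{equation}
the estimate becomes an exact derivative with respect to $x$. Its integral therefore depends only on the measures of the layers.

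The upper bound in~\cite{AGMP} requires a pointwise analysis of the staircase $\delta\lfloor u/\delta\rfloor$ in dimension one, then a sectioning argument, and finally a smoothing of step functions on polytopes. We start instead from a staircase that is already smooth, and average its energy over all vertical translations. The average is estimated by dominated convergence directly in $\re^{d}$, and some translation is at least as good as the average.

Several ingredients are borrowed. The layers of height $\delta$, the reduction of the lower bound to the cost of an oscillation on an interval, and the convexity argument for the measures of the layers come from~\cite{AGMP}. Staircase competitors go back to~\cite{Ng07}, and the limit computed in Section~\ref{sec:limsup} is of the type found in~\cite{Ng06,BN18}. Shifting a grid at random before rounding is a familiar device in quantization. The use of mollifiers at the end of Section~\ref{sec:liminf} follows~\cite{Bre}.

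Beyond basic measure theory, we need only two textbook facts about $\ip$ (see~\cite[Chapters~4 and~5]{EG}).
\begin{itemize}
\item[(F1)] The functional $\ip(\cdot,\re^{d})$ is lower semicontinuous in $L^{p}(\re^{d})$.
\item[(F2)] Every $u\in L^{p}(\re^{d})$ is the limit in $L^{p}(\re^{d})$ of a sequence $\{v_{k}\}\subseteq C^{\infty}_{c}(\re^{d})$ with $\ip(v_{k},\re^{d})\to\ip(u,\re^{d})$.
\end{itemize}
We write $|F|$ for the Lebesgue measure of a set $F$, and $\|\cdot\|_{p}$ for the norm of $L^{p}(\re^{d})$.

Section~\ref{sec:partition} contains the basic inequality for partitions of an interval. In Section~\ref{sec:cost} we deduce the sharp cost of an oscillation in dimension one. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}.

\section{A segregation inequality}\label{sec:partition}

Suppose that an interval is divided into classes indexed by integers, and that two points interact when their classes are neither equal nor consecutive. The next result bounds the total interaction from below in terms of the measures of the classes alone.

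\begin{prop}[Interaction of non-consecutive classes]\label{prop:partition}
Let $\{E_{k}\}_{k\in\z}$ be a partition of $(0,L)$ into measurable sets, only finitely many of which are nonempty. Set $\ell_{k}:=|E_{k}|$ and
\[
J:=\bigcup_{|i-j|\geq 2}\left\{(x,y)\in E_{i}\times E_{j}:y<x\right\}.
\]

Then every convex function $f\in C^{1}([0,+\infty))$ satisfies
\begin{equation}\label{th:partition}
\iint_{J}-f'(x-y)\,dx\,dy\geq\sum_{k\in\z}\int_{\ell_{k}}^{\ell_{k-1}+\ell_{k}}f(t)\,dt-\int_{0}^{L}f(t)\,dt.
\end{equation}
\end{prop}

\begin{proof}
Set $m_{k}(x):=|E_{k}\cap(0,x)|$ and $J_{x}:=\{y:(x,y)\in J\}$.

\step{Pointwise estimate}
Fix $x\in E_{k}$, and let $m:=m_{k-1}(x)+m_{k}(x)+m_{k+1}(x)$. The distances $x-y$ with $y\in J_{x}$ form a subset of $(0,x)$ of measure $x-m$. Since $-f'$ is nonincreasing, its integral over such a subset is smallest when the subset is $(m,x)$. Hence
\[
\int_{J_{x}}-f'(x-y)\,dy\geq f(m)-f(x).
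\]
Inequality (\ref{ineq:convex}), which says that the increment $t\mapsto f(t+c)-f(t)$ is nondecreasing, now gives
\[
\int_{J_{x}}-f'(x-y)\,dy\geq f\bigl(m_{k-1}(x)+m_{k}(x)\bigr)+f\bigl(m_{k}(x)+m_{k+1}(x)\bigr)-f\bigl(m_{k}(x)\bigr)-f(x).
\]

\step{Integration}
We integrate over $x\in E_{k}$, sum over $k$, and shift the index by one in the second term. This shows that the left-hand side of (\ref{th:partition}) is at least
\[
\sum_{k\in\z}\left(\int_{E_{k-1}\cup E_{k}}f\bigl(m_{k-1}(x)+m_{k}(x)\bigr)\,dx-\int_{E_{k}}f\bigl(m_{k}(x)\bigr)\,dx\right)-\int_{0}^{L}f(x)\,dx.
\]
For every measurable $F\subseteq(0,L)$, the function $x\mapsto|F\cap(0,x)|$ is Lipschitz continuous, and its derivative is the indicator function of $F$ almost everywhere. By the chain rule,
\[
\int_{F}f\bigl(|F\cap(0,x)|\bigr)\,dx=\int_{0}^{|F|}f(t)\,dt.
\]
Taking $F=E_{k-1}\cup E_{k}$ and $F=E_{k}$ yields (\ref{th:partition}).
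\end{proof}

\begin{rmk}
If the classes are intervals placed in increasing order, then $J_{x}=(0,x-m)$ up to a null set, and $m_{k+1}$ vanishes on $E_{k}$. Both inequalities in the proof are then equalities. So (\ref{th:partition}) is an explicit form of the case of the rearrangement inequality of~\cite{Tay,GR,AGMP} that is needed here. What we contribute is its direct proof.
\end{rmk}

\section{Cost of oscillations in dimension one}\label{sec:cost}

The following estimate holds for each fixed $\delta$. It is a quantitative version of the asymptotic estimate in~\cite[Proposition~3.2]{AGMP}.

\begin{prop}[Cost of an oscillation]\label{prop:cost}
Let $p\geq 1$, let $\delta$, $\eta$, $L$ be positive, and let $A<B$. Let $u:(0,L)\to\re$ be a measurable function such that $|\{u\leq A\}|\geq\eta$ and $|\{u\geq B\}|\geq\eta$.

Then
\begin{equation}\label{th:cost}
\idp(u,(0,L))\geq\frac{2}{p}\left(C_{p}\,\frac{(B-A)^{p}}{L^{p-1}}-\delta^{p}\int_{\eta}^{L}\frac{dt}{t^{p}}\right).
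\end{equation}
\end{prop}

\begin{proof}
Set $Q:=\frac{p}{2}\,\delta^{-p}\,\idp(u,(0,L))$. We may assume that $Q$ is finite.

\step{Division into layers}
Let $n:=\lceil(B-A)/\delta\rceil$, and define
\begin{gather*}
E_{0}:=\{u\leq A\},\qquad E_{n}:=\{u>A+(n-1)\delta\},\\
E_{k}:=\{A+(k-1)\delta<u\leq A+k\delta\}\qquad\text{for }0<k<n,
\end{gather*}
with $E_{k}:=\emptyset$ for all other $k\in\z$. Let $\ell_{k}$ and $J$ be as in Proposition~\ref{prop:partition}. Since $A+(n-1)\delta<B$, both $\ell_{0}$ and $\ell_{n}$ are at least $\eta$.

Every pair $(x,y)\in J$ satisfies $y<x$ and $|u(x)-u(y)|>\delta$. If we take $f(t):=(t+\ep)^{-p}$ with $\ep>0$, then $-f'(t)\leq p\,t^{-1-p}$, and so the left-hand side of (\ref{th:partition}) is at most $Q$. On the right-hand side, the term with $k=n+1$ is $\int_{0}^{\ell_{n}}f$, and the terms with $k\leq 0$ or $k\geq n+2$ vanish. Thus
\[
Q\geq\sum_{k=1}^{n}\int_{\ell_{k}}^{\ell_{k-1}+\ell_{k}}\frac{dt}{(t+\ep)^{p}}-\int_{\ell_{n}}^{L}\frac{dt}{(t+\ep)^{p}}.
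\]
The last integral stays bounded as $\ep\to 0^{+}$, so by monotone convergence
\begin{equation}\label{est:Q}
Q\geq\sum_{k=1}^{n}\int_{\ell_{k}}^{\ell_{k-1}+\ell_{k}}\frac{dt}{t^{p}}-\int_{\ell_{n}}^{L}\frac{dt}{t^{p}}.
\end{equation}
It follows that $\ell_{0},\ldots,\ell_{n}$ are all positive. Otherwise, the first index $k\geq 1$ with $\ell_{k}=0$ would contribute $\int_{0}^{\ell_{k-1}}t^{-p}\,dt=+\infty$ to the sum.

\step{Estimating the sum}
The function $\Phi(t):=\int_{L}^{t}s^{-p}\,ds$ is increasing and concave on $(0,+\infty)$, and $\Phi(2t)=\Phi(t)+C_{p}\,t^{1-p}$. With $\mu_{k}:=(\ell_{k-1}+\ell_{k})/2$, the $k$-th term of the sum in (\ref{est:Q}) is
\[
\Phi(2\mu_{k})-\Phi(\ell_{k})=C_{p}\,\mu_{k}^{1-p}+\Phi(\mu_{k})-\Phi(\ell_{k})\geq C_{p}\,\mu_{k}^{1-p}+\frac{\Phi(\ell_{k-1})-\Phi(\ell_{k})}{2}.
\]
The last fractions telescope. Moreover, $t\mapsto t^{1-p}$ is convex and nonincreasing, and $\mu_{1}+\cdots+\mu_{n}\leq L$. Therefore
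\[
Q\geq C_{p}\sum_{k=1}^{n}\mu_{k}^{1-p}+\frac{\Phi(\ell_{0})+\Phi(\ell_{n})}{2}\geq C_{p}\,\frac{n^{p}}{L^{p-1}}+\Phi(\eta).
\]
Since $n\delta\geq B-A$, this proves (\ref{th:cost}).
\end{proof}

For a measurable function $g:(0,L)\to\re$, let $\osc g\in[0,+\infty]$ be the difference between its essential supremum and its essential infimum.

\begin{cor}[Limit cost]\label{cor:cost}
Let $\delta_{j}\to 0^{+}$, and let $g_{j}$ and $g$ be real measurable functions with $g_{j}\to g$ almost everywhere in $(0,L)$.

Then
\[
\liminf_{j\to+\infty}\ijp(g_{j},(0,L))\geq\frac{2}{p}\,C_{p}\,\frac{(\osc g)^{p}}{L^{p-1}}.
\]
\end{cor}

\begin{proof}
We may assume that $\osc g>0$. Take $\operatorname{ess\,inf}g<A<B<\operatorname{ess\,sup}g$. By Fatou's lemma, $\liminf_{j}|\{g_{j}\leq A\}|\geq|\{g<A\}|>0$, and likewise for $\{g_{j}\geq B\}$. Hence (\ref{th:cost}) applies to $g_{j}$ for all large $j$, with $\eta$ independent of $j$. Let first $j\to+\infty$, and then $B-A\to\osc g$.
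\end{proof}

\section{Gamma-convergence in any dimension}\label{sec:proof}

\subsection{Gamma-liminf}\label{sec:liminf}

Let $\ud\to u$ in $L^{p}(\re^{d})$. We work with Borel representatives. Choose a sequence $\delta_{j}\to 0^{+}$ that realizes the liminf in (\ref{th:liminf}) and along which $u_{j}:=u_{\delta_{j}}$ tends to $u$ almost everywhere. For $\sigma\in\sn$ and $r>0$ set
\[
N_{j}(\sigma,r):=\bigl|\{x\in\re^{d}:|u_{j}(x+r\sigma)-u_{j}(x)|>\delta_{j}\}\bigr|,
\qquad
D_{j}(\sigma):=\int_{0}^{+\infty}\frac{\delta_{j}^{p}\,N_{j}(\sigma,r)}{r^{1+p}}\,dr.
\]
Writing $y=x+r\sigma$ in (\ref{defn:idp}), we find that
\begin{equation}\label{eq:polar}
\ijp(u_{j},\re^{d})=\int_{\sn}D_{j}(\sigma)\,d\sigma.
\end{equation}

\step{Restriction to segments}
Fix $\sigma\in\sn$ and $L>0$. For $x\in\re^{d}$ and $s\in(0,L)$, put $u_{j}^{x}(s):=u_{j}(x+s\sigma)$ and $u^{x}(s):=u(x+s\sigma)$. Tonelli's theorem and translation invariance give
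\[
\int_{\re^{d}}\ijp(u_{j}^{x},(0,L))\,dx=2\int_{0}^{L}(L-r)\,\frac{\delta_{j}^{p}\,N_{j}(\sigma,r)}{r^{1+p}}\,dr\leq 2L\,D_{j}(\sigma).
\]
By Fubini's theorem, for almost every $x$ we have $u_{j}^{x}\to u^{x}$ almost everywhere in $(0,L)$. Corollary~\ref{cor:cost} then shows that
\[
\liminf_{j\to+\infty}\ijp(u_{j}^{x},(0,L))\geq\frac{2}{p}\,C_{p}\,\frac{|u(x+t\sigma)-u(x+s\sigma)|^{p}}{L^{p-1}}
\]
for almost every $(x,s,t)\in\re^{d}\times(0,L)^{2}$. Integrating in $x$ and using Fatou's lemma, we obtain for almost every $(s,t)$ that
\[
\liminf_{j\to+\infty}D_{j}(\sigma)\geq\frac{C_{p}}{p}\,\frac{\|u(\cdot+(t-s)\sigma)-u\|_{p}^{p}}{L^{p}}.
\]
Translations are continuous in $L^{p}(\re^{d})$, so we can let $t-s\to L$. This gives
\begin{equation}\label{est:quotient}
\liminf_{j\to+\infty}D_{j}(\sigma)\geq\frac{C_{p}}{p}\left\|\frac{u(\cdot+L\sigma)-u}{L}\right\|_{p}^{p}
\qquad\forall\sigma\in\sn,\quad\forall L>0.
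\end{equation}

\step{From difference quotients to the gradient}
Let $w\in C^{\infty}(\re^{d})\cap W^{1,p}(\re^{d})$ be the convolution of $u$ with a standard mollifier. This convolution commutes with translations and does not increase the $L^{p}$ norm, so (\ref{est:quotient}) holds with $w$ in place of $u$. Letting $L\to 0^{+}$ and using Fatou's lemma, we get
\[
\liminf_{j\to+\infty}D_{j}(\sigma)\geq\frac{C_{p}}{p}\int_{\re^{d}}|\langle\nabla w(x),\sigma\rangle|^{p}\,dx.
\]
Now we integrate over $\sn$. By (\ref{eq:polar}), Fatou's lemma and (\ref{defn:G}),
\[
\lim_{j\to+\infty}\ijp(u_{j},\re^{d})\geq\frac{1}{p}G_{d,p}C_{p}\,\ip(w,\re^{d}).
\]
As the radius of the mollifier tends to zero, $w\to u$ in $L^{p}(\re^{d})$, and (\ref{th:liminf}) follows from (F1).\qed

\subsection{Gamma-limsup and smooth recovery families}\label{sec:limsup}

We first treat smooth functions, with an arbitrarily small loss in the constant.

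\begin{prop}[Smooth staircases]\label{prop:limsup}
Let $u\in C^{\infty}_{c}(\re^{d})$ and $\ep\in(0,1)$.

Then there is a family $\{\ud\}_{\delta>0}\subseteq C^{\infty}_{c}(\re^{d})$ such that $\ud\to u$ in $L^{p}(\re^{d})$ and
\begin{equation}\label{th:stair}
\limsup_{\dzp}\idp(\ud,\re^{d})\leq\frac{1}{p}G_{d,p}\left(\int_{1-\ep}^{2-\ep}\frac{dr}{r^{p}}\right)\ip(u,\re^{d}).
\end{equation}
\end{prop}

\begin{proof}
Choose a nonnegative $\rho\in C^{\infty}_{c}((0,\ep))$ with integral $1$, and set $\psi(s):=\int\lfloor s+\theta\rfloor\,\rho(\theta)\,d\theta$. The function $\psi$ is smooth and nondecreasing, and
\[
\lfloor s\rfloor\leq\psi(s)\leq\lfloor s+\ep\rfloor
\qquad\forall s\in\re.
\]
For $t\in(0,1)$ define
\[
u_{\delta,t}(x):=\delta\,\psi\left(\frac{u(x)}{\delta}+t\right)-\delta\,\psi(t).
\]
These functions are smooth and vanish outside the support $K$ of $u$. Since $|\psi(s)-s|\leq 1$, they satisfy $|u_{\delta,t}-u|\leq 2\delta$. Hence they converge to $u$ in $L^{p}(\re^{d})$, uniformly with respect to $t$.

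\step{Averaging over translations}
Let $a\leq b$. If $\psi(b+t)-\psi(a+t)>1$, then the integer $\lfloor b+t+\ep\rfloor-\lfloor a+t\rfloor$ is at least $2$. This means that the fractional part of $a+t$ is at least $2-\ep-(b-a)$. The set of $t\in(0,1)$ with the latter property has measure $\varphi(b-a)$, where
\[
\varphi(r):=\min\bigl\{1,\max\{0,r-1+\ep\}\bigr\}.
\]
We apply this with $\{a,b\}=\{u(x)/\delta,u(y)/\delta\}$. Tonelli's theorem and the substitution $y=x+\delta z$ give
\begin{equation}\label{est:average}
\int_{0}^{1}\idp(u_{\delta,t},\re^{d})\,dt\leq M_{\delta}:=\int_{\re^{d}}\frac{dz}{|z|^{d+p}}\int_{\re^{d}}\varphi\left(\frac{|u(x+\delta z)-u(x)|}{\delta}\right)dx.
\end{equation}

\step{Passing to the limit}
The inner integral in (\ref{est:average}) is at most $2|K|$, and it vanishes when $|z|\,\|\nabla u\|_{\infty}\leq 1-\ep$. For fixed $z$, it tends to $\int\varphi(|\langle\nabla u(x),z\rangle|)\,dx$ by bounded convergence on a bounded set. Thus $M_{\delta}$ is finite, and dominated convergence applies in the variable $z$. Using also polar coordinates, a rescaling of the radial variable, and (\ref{defn:G}), we obtain
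\begin{align*}
\lim_{\dzp}M_{\delta}
&=\int_{\re^{d}}dx\int_{\sn}d\sigma\int_{0}^{+\infty}\frac{\varphi\bigl(r\,|\langle\nabla u(x),\sigma\rangle|\bigr)}{r^{1+p}}\,dr\\
&=G_{d,p}\,\ip(u,\re^{d})\int_{0}^{+\infty}\frac{\varphi(r)}{r^{1+p}}\,dr.
\end{align*}
After an integration by parts, this is the right-hand side of (\ref{th:stair}).

By (\ref{est:average}), for every $\delta>0$ there is $t_{\delta}\in(0,1)$ such that $\idp(u_{\delta,t_{\delta}},\re^{d})\leq M_{\delta}$. The family $\ud:=u_{\delta,t_{\delta}}$ has the required properties.
\end{proof}

A diagonal argument now proves statement~(2) of Theorem~\ref{thm:main}. Given $u\in L^{p}(\re^{d})$, let $\{v_{k}\}$ be as in (F2). We apply Proposition~\ref{prop:limsup} to $v_{k}$, with $\ep$ small enough depending on $k$. This provides a number $\delta_{k}>0$ and functions $v_{k,\delta}\in C^{\infty}_{c}(\re^{d})$ such that, for every $\delta\in(0,\delta_{k}]$,
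\[
\|v_{k,\delta}-v_{k}\|_{p}\leq\frac{1}{k},
\qquad
\idp(v_{k,\delta},\re^{d})\leq\frac{1}{p}G_{d,p}C_{p}\,\ip(v_{k},\re^{d})+\frac{1}{k}.
\]
We may assume that $\delta_{k}$ decreases strictly to $0$. Set $\ud:=v_{k,\delta}$ for $\delta\in(\delta_{k+1},\delta_{k}]$, and $\ud:=0$ for $\delta>\delta_{1}$. This family lies in $C^{\infty}_{c}(\re^{d})$, converges to $u$ in $L^{p}(\re^{d})$, and satisfies (\ref{th:limsup}).\qed

\end{document}
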